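\documentclass{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[A short proof of Connes integration formula]{A short proof of Connes integration formula for the noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof of the Sukochev--Zanin integration formula on the Moyal plane. It also evaluates the constant, and requires $\frac d2+1$ derivatives in place of $d.$
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold $M$ of dimension $d,$ Connes' trace theorem \cite{action} recovers the integral from any Dixmier trace:
\begin{equation}\label{classical}
{\rm Tr}_{\omega}(M_f(1-\Delta)^{-\frac d2})=\frac{v_d}{(2\pi)^d}\int_Mf\,d{\rm vol},\quad f\in C^{\infty}(M).
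\end{equation}
Throughout, $v_d$ is the volume of the unit ball in $\mathbb{R}^d.$

For the noncommutative plane $\mathbb{R}^d_{\theta},$ with $\theta$ non-degenerate, an analogue of \eqref{classical} for Schwartz elements and Dixmier traces appears in Proposition 4.17 of \cite{moyal}. Sukochev and Zanin \cite{SZ} extended it to the Sobolev space $W^{d,1}(\mathbb{R}^d_{\theta})$ and to all normalised continuous traces on $\mathcal{L}_{1,\infty}.$ Their proof has three parts. Membership in $\mathcal{L}_{1,\infty}$ is taken from the Cwikel estimates of \cite{LeSZ}. A classification of the translation invariant functionals on $W^{d,1}(\mathbb{R}^d_{\theta})$ then gives the formula up to a factor depending on the trace. Finally, the study of one special element shows that all the traces give the same factor. Later work contains a trace theorem for $\mathbb{R}^d_{\theta}$ \cite{MSZ} and asymptotics of singular values \cite{PWZ,Tian}, again with Cwikel estimates as a separate input.\footnote{The monograph \cite{LMSZ} also treats formulae of this kind. We have not been able to compare its exposition with ours.}

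We replace the three parts by one elementary computation, which applies to every element at once. The only result we quote, beyond basic operator theory and Fourier analysis, is the Stone--von Neumann theorem.

\begin{thm}\label{main} Let $n>\frac d2$ be an integer, for instance $n=d,$ and let $x\in W^{n,1}(\mathbb{R}^d_{\theta}).$ The operator $x(1-\Delta)^{-\frac d2}$ belongs to $\mathcal{L}_{1,\infty},$ and all normalised continuous traces $\varphi$ on $\mathcal{L}_{1,\infty}$ satisfy
$$\varphi(x(1-\Delta)^{-\frac d2})=v_d\,\kappa_{\theta}\,\tau_{\theta}(x),\qquad \kappa_{\theta}=(2\pi)^{-\frac d2}|\det\theta|^{\frac12}.$$
\end{thm}

As in \cite{SZ}, the trace $\tau_{\theta}$ takes the value $1$ on minimal projections. The case $n=d$ is Theorem 1.1 of \cite{SZ}, with its normalisation corrected. That theorem is printed without a constant, but its proof does not evaluate the constant, and the printed formula holds once $\tau_{\theta}$ is rescaled to $v_d\kappa_{\theta}\tau_{\theta}.$ (A constant depending on $d$ and $\theta$ does appear in Section 6 of \cite{MSZ}.) For the trace $(2\pi)^d\kappa_{\theta}\tau_{\theta}$ used in \cite{PWZ}, our constant becomes that of \eqref{classical}.

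The idea is as follows. Let $P$ be the projection onto the functions supported in the unit cube. Since $x$ commutes with twisted lattice translations $V_m,$ it is determined by the operator $S=xP.$ Modulo trace class operators, $x(1-\Delta)^{-\frac d2}$ is $v_d$ times
$$\Phi(S)=\sum_{k\geq1}\frac1kV_{m_k}SV_{m_k}^*,$$
where $m_1,m_2,\dots$ are the lattice points in order of length. We now forget where $S$ came from. The map $\Phi$ is bounded from $\mathcal{L}_1P$ to $\mathcal{L}_{1,\infty},$ so the identity $\varphi(\Phi(S))={\rm Tr}(S)$ needs checking only for operators of rank one. No approximation in a Sobolev space, classification of functionals or criterion for smooth kernels is needed.

Several ingredients are borrowed. Unit cubes, twisted translations, a step function in place of the weight and a reduction to rank one all occur in Section 4 of \cite{SZ}, where they serve to treat the special element. Estimates of singular values by means of unit cubes go back to Birman and Solomyak \cite{BS}. The passage from a Hilbert--Schmidt tail to a weak type bound, used in Lemma \ref{weak lemma}, is found in Section 2 of \cite{LeSZ}. Lemma \ref{trace lemma} is in the spirit of the diagonal formula of \cite{KLPS}, which we do not use. Proposition \ref{periodic prop} is related to the Dixmier trace formulae for the density of states in \cite{AMSZ,BD,HM}. Our contribution is the observation that $\Phi,$ considered on all of $\mathcal{L}_1P,$ delivers the estimate and the formula together.

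Section \ref{prelims} fixes the notation. Section \ref{cube section} shows that $xP$ is of trace class and finds its trace. Section \ref{formula section} studies $\Phi$ and ends with the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelims}

\subsection{Operator ideals}

We write $\mu(0,T)\geq\mu(1,T)\geq\cdots$ for the singular values of a compact operator $T,$ and $(\mathcal{L}_p,\|\cdot\|_p)$ for the Schatten ideals. The ideal $\mathcal{L}_{1,\infty}$ consists of those $T$ for which
$$\|T\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,T)<\infty.$$
Clearly, $\|T\|_{1,\infty}\leq\|T\|_1.$ If ${\rm rank}(F)\leq N,$ $N\geq1,$ then the min-max principle gives
\begin{equation}\label{rank plus hs}
\mu(2N-1,T)\leq\mu(N-1,T-F)\leq N^{-\frac12}\|T-F\|_2.
\end{equation}

\subsection{Traces on $\mathcal{L}_{1,\infty}$}

\begin{defi} A trace is a linear functional $\varphi$ on $\mathcal{L}_{1,\infty}$ with $\varphi(AT)=\varphi(TA)$ for all $T\in\mathcal{L}_{1,\infty}$ and all bounded $A$ (equivalently, a unitarily invariant one). It is continuous if $|\varphi(T)|\leq C\|T\|_{1,\infty}$ for some constant $C.$ It is normalised if, for an orthonormal basis $\{e_k\}_{k\geq1},$
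\begin{equation}\label{normalisation}
\varphi\Big(\sum_{k\geq1}\frac1k\langle\cdot,e_k\rangle e_k\Big)=1.
\end{equation}
\end{defi}

We use two standard facts. First, \eqref{normalisation} then holds for every orthonormal sequence, because $\varphi(JTJ^*)=\varphi(T)$ for every isometry $J.$ Second, a continuous trace vanishes on $\mathcal{L}_1.$ Indeed, it takes a common value $c$ on the rank one projections. The partial sums of the series in \eqref{normalisation} have quasi-norm $1$ and trace $c\sum_{k\leq N}\frac1k,$ so $c=0.$ It remains to note that the rank one projections span a dense subspace of $\mathcal{L}_1.$

\subsection{Noncommutative plane: algebra}

Fix an invertible real antisymmetric $d\times d$ matrix $\theta.$ Then $d$ is even. On $H=L_2(\mathbb{R}^d),$ consider the unitaries
$$(U(t)\xi)(u)=e^{-\frac i2\langle t,\theta u\rangle}\xi(u-t),\quad t\in\mathbb{R}^d.$$
They generate a von Neumann algebra, denoted by $L_{\infty}(\mathbb{R}^d_{\theta}),$ and satisfy
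\begin{equation}\label{weyl}
U(t)U(t')=e^{-\frac i2\langle t,\theta t'\rangle}U(t+t').
\end{equation}

Choose linear coordinates $(p,q)\in\mathbb{R}^{\frac d2}\times\mathbb{R}^{\frac d2}$ for $t\in\mathbb{R}^d$ in which $\langle t,\theta t'\rangle=\langle p,q'\rangle-\langle q,p'\rangle.$ Comparing determinants, we see that $dp\,dq=|\det\theta|^{\frac12}dt.$ The unitaries
$$(W(t)\psi)(z)=e^{i\langle q,z-\frac p2\rangle}\psi(z-p),\quad\psi\in L_2(\mathbb{R}^{\frac d2}),$$
also satisfy \eqref{weyl}. The Stone--von Neumann theorem (see Chapter 1 of \cite{Folland}) states that $W$ is irreducible and that every strongly continuous family of unitaries satisfying \eqref{weyl} is unitarily equivalent to a direct sum of copies of $W.$ Hence, there is a normal $*$-isomorphism $r$ from $L_{\infty}(\mathbb{R}^d_{\theta})$ onto the algebra of all bounded operators on $L_2(\mathbb{R}^{\frac d2})$ with $r(U(t))=W(t).$ We put
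$$\tau_{\theta}={\rm Tr}\circ r,\qquad L_1(\mathbb{R}^d_{\theta})=r^{-1}(\mathcal{L}_1),\qquad L_2(\mathbb{R}^d_{\theta})=r^{-1}(\mathcal{L}_2).$$

\subsection{Noncommutative plane: calculus}

Following \cite{SZ}, we denote by $b(\nabla)$ the operator of multiplication by a function $b$ on $H.$ Multiplication by $t_j$ is denoted by $D_j,$ and multiplication by $|t|^2$ by $-\Delta.$ If $x\in L_{\infty}(\mathbb{R}^d_{\theta})$ preserves the domain of $D_j$ and $[D_j,x]$ has a bounded extension, we call this extension $\partial_jx.$ (As $D_j$ is self-adjoint, it is equivalent to ask that the commutator be bounded as a sesquilinear form.)

\begin{defi} An element $x\in L_1(\mathbb{R}^d_{\theta})$ belongs to $W^{n,1}(\mathbb{R}^d_{\theta})$ if all the derivatives $\partial_{j_1}\cdots\partial_{j_k}x,$ $k\leq n,$ exist and lie in $L_1(\mathbb{R}^d_{\theta}).$
\end{defi}

\subsection{Cubes and twisted translations}

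Let $Q=[0,1)^d.$ For $m\in\mathbb{Z}^d,$ set
$$P_m=\chi_{m+Q}(\nabla),\qquad P=P_0,\qquad (V_m\xi)(u)=e^{\frac i2\langle m,\theta u\rangle}\xi(u-m).$$
The $P_m$ are pairwise orthogonal projections with sum $1,$ the $V_m$ are unitary, and $V_mP_lV_m^*=P_{m+l}.$ Antisymmetry of $\theta$ gives $V_mU(t)=U(t)V_m.$ Thus, $V_m$ commutes with every element of $L_{\infty}(\mathbb{R}^d_{\theta}).$

\section{The trace over one cube}\label{cube section}

The following identity is known (see Lemma 4.3 of \cite{moyal} and Lemma 7.1 of \cite{LeSZ}). We include the proof, which identifies the constant.

\begin{lem}\label{hs lemma} If $y\in L_2(\mathbb{R}^d_{\theta})$ and $b\in(L_2\cap L_{\infty})(\mathbb{R}^d),$ then
$$\|yb(\nabla)\|_2^2=\kappa_{\theta}\,\tau_{\theta}(y^*y)\,\|b\|_2^2.$$
\end{lem}
\begin{proof} Suppose first that $y=\int f(t)U(t)dt$ with $f$ a Schwartz function. The operators $yb(\nabla)$ and $r(y)=\int f(t)W(t)dt$ have the integral kernels
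$$f(u-v)e^{\frac i2\langle v,\theta u\rangle}b(v)\quad\mbox{and}\quad|\det\theta|^{-\frac12}\int_{\mathbb{R}^{d/2}}f(z-z',q)e^{\frac i2\langle q,z+z'\rangle}dq,$$
where $f$ is written in the coordinates $(p,q)$ in the second formula. The first kernel gives $\|yb(\nabla)\|_2=\|f\|_2\|b\|_2.$ For the second, the measure preserving substitution $(z,z')\mapsto(z-z',\frac{z+z'}2)$ and Plancherel's theorem give
$$\tau_{\theta}(y^*y)=\|r(y)\|_2^2=\frac{(2\pi)^{\frac d2}}{|\det\theta|}\iint|f(p,q)|^2dp\,dq=\kappa_{\theta}^{-1}\|f\|_2^2.$$
This proves the identity for such $y.$

By Fourier inversion, every Schwartz function occurs as the second kernel. So, for any $y\in L_2(\mathbb{R}^d_{\theta}),$ there are $y_k$ of the above form with $\|r(y_k-y)\|_2\to0.$ The sequence $y_kb(\nabla)$ is Cauchy in $\mathcal{L}_2$ and tends to $yb(\nabla)$ in operator norm. Hence, the identity passes to the limit.
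\end{proof}

We now use the standard device of factorising through two Hilbert--Schmidt operators. For $n=d,$ the resulting statement is contained in Section 7 of \cite{LeSZ} and Theorem 4.6 of \cite{Tian}. A trace formula of this type is also derived from the Hilbert--Schmidt identity in \cite{PWZ}.

\begin{prop}\label{cube prop} If $n>\frac d2$ and $x\in W^{n,1}(\mathbb{R}^d_{\theta}),$ then $xP\in\mathcal{L}_1$ and
$${\rm Tr}(xP)=\kappa_{\theta}\tau_{\theta}(x).$$
\end{prop}
\begin{proof} Every $z\in L_1(\mathbb{R}^d_{\theta})$ is a linear combination of elements $y^*y$ with $y\in L_2(\mathbb{R}^d_{\theta}).$ Since $a(\nabla)y^*yb(\nabla)=(y\bar a(\nabla))^*\,yb(\nabla),$ Lemma \ref{hs lemma} shows that
\begin{equation}\label{sandwich}
a(\nabla)zb(\nabla)\in\mathcal{L}_1,\qquad{\rm Tr}(PzP)=\kappa_{\theta}\tau_{\theta}(z),
\end{equation}
for all $z\in L_1(\mathbb{R}^d_{\theta})$ and $a,b\in(L_2\cap L_{\infty})(\mathbb{R}^d).$

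Set $a_0(t)=(1+\sum_{j=1}^d|t_j|^n)^{-1}$ and $a_j(t)={\rm sgn}(t_j)^na_0(t)$ for $1\leq j\leq d.$ These functions are bounded, and they are square integrable because $2n>d.$ The range of $P$ lies in the domain of every power of $D_j.$ So we may apply the rule $D_jz=zD_j+\partial_jz$ repeatedly to obtain
$$D_j^nxP=\sum_{k=0}^n\binom nk(\partial_j^kx)D_j^{n-k}P.$$
Since $a_0(t)+\sum_{j=1}^da_j(t)t_j^n=1,$ it follows that
$$xP=a_0(\nabla)xP+\sum_{j=1}^d\sum_{k=0}^n\binom nk a_j(\nabla)\,(\partial_j^kx)\,(D_j^{n-k}P).$$
Every summand is of trace class by \eqref{sandwich}. Thus, $xP\in\mathcal{L}_1,$ and ${\rm Tr}(xP)={\rm Tr}(PxP)=\kappa_{\theta}\tau_{\theta}(x).$
\end{proof}

\section{Proof of the integration formula}\label{formula section}

Fix a normalised continuous trace $\varphi,$ and enumerate $\mathbb{Z}^d=\{m_1,m_2,\dots\}$ so that $|m_1|\leq|m_2|\leq\cdots.$ For $S$ in the space $\mathcal{L}_1P=\{S\in\mathcal{L}_1:\ S=SP\},$ let
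$$\Phi(S)=\sum_{k\geq1}\frac1kV_{m_k}SV_{m_k}^*.$$
The operators $V_mSV_m^*=V_mSV_m^*P_m$ are pairwise orthogonal in $\mathcal{L}_2$ and have equal norms, so the series converges in $\mathcal{L}_2.$

\begin{lem}\label{weak lemma} If $S\in\mathcal{L}_1P,$ then $\|\Phi(S)\|_{1,\infty}\leq5\|S\|_1.$
\end{lem}
\begin{proof} We may assume that $\|S\|_1=1.$ Take the Schmidt decomposition $S=\sum_js_j\langle\cdot,\xi_j\rangle\eta_j,$ with $s_j>0$ and $\sum_js_j=1.$ The $\xi_j$ lie in $PH,$ so the doubly indexed family $\{V_{m_k}\xi_j\}$ is orthonormal. Therefore,
$$\Phi(S)=\sum_{j,k}\frac{s_j}{k}\langle\cdot,V_{m_k}\xi_j\rangle V_{m_k}\eta_j$$
is an expansion in rank one operators which are orthonormal in $\mathcal{L}_2.$

Given $N\geq1,$ let $F$ be the sum of the terms with $k\leq Ns_j.$ There are at most $\sum_jNs_j=N$ of them, so ${\rm rank}(F)\leq N.$ For every $\lambda>0,$ we have $\sum_{k>\lambda}\frac1{k^2}\leq\sum_{k>\lambda}\frac2{k(k+1)}\leq\frac2{\lambda}.$ Hence,
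$$\|\Phi(S)-F\|_2^2=\sum_js_j^2\sum_{k>Ns_j}\frac1{k^2}\leq\sum_j\frac{2s_j}N=\frac2N.$$
By \eqref{rank plus hs},
$$\mu(2N,\Phi(S))\leq\mu(2N-1,\Phi(S))\leq\frac{\sqrt2}N,\quad N\geq1.$$
Together with $\mu(0,\Phi(S))\leq\|\Phi(S)\|_2\leq\sqrt2,$ this gives $\|\Phi(S)\|_{1,\infty}\leq3\sqrt2<5.$
\end{proof}

\begin{lem}\label{trace lemma} If $S\in\mathcal{L}_1P,$ then $\varphi(\Phi(S))={\rm Tr}(S).$
\end{lem}
\begin{proof} By Lemma \ref{weak lemma}, both sides are continuous linear functionals on $\mathcal{L}_1P.$ The operators
$$S=\langle\cdot,\xi\rangle\eta,\qquad\xi\in PH,\quad\eta\in P_lH,\quad l\in\mathbb{Z}^d,$$
span a dense subspace, so it suffices to consider these.

Let $l=0.$ By polarisation, we may assume that $\eta=\xi$ is a unit vector. Then $\Phi(S)=\sum_k\frac1k\langle\cdot,e_k\rangle e_k$ with the orthonormal sequence $e_k=V_{m_k}\xi.$ By \eqref{normalisation}, both sides equal $1.$

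Let $l\neq0.$ Then ${\rm Tr}(S)=\langle\eta,\xi\rangle=0.$ Consider the unitary
$$Z=\sum_{m\in\mathbb{Z}^d}e^{i\pi\langle m,l\rangle/|l|^2}P_m.$$
Since $V_mSV_m^*=P_{m+l}V_mSV_m^*P_m,$ conjugation by $Z$ changes the sign of every term of $\Phi(S).$ Thus, $\varphi(\Phi(S))=\varphi(Z\Phi(S)Z^*)=-\varphi(\Phi(S)),$ and both sides equal $0.$
\end{proof}

The next proposition does not involve the algebra $L_{\infty}(\mathbb{R}^d_{\theta}),$ and its proof does not use the invertibility of $\theta.$

\begin{prop}\label{periodic prop} Let $x$ be a bounded operator on $H$ which commutes with every $V_m,$ $m\in\mathbb{Z}^d.$ If $xP\in\mathcal{L}_1,$ then $x(1-\Delta)^{-\frac d2}\in\mathcal{L}_{1,\infty}$ and
$$\varphi(x(1-\Delta)^{-\frac d2})=v_d{\rm Tr}(xP).$$
\end{prop}
\begin{proof} The union of the cubes $m_1+Q,\dots,m_k+Q$ has volume $k.$ It contains the set $\{|t|<|m_k|-\sqrt d\}$ and is contained in $\{|t|\leq|m_k|+\sqrt d\}.$ Comparing volumes, we get $|m_k|=(k/v_d)^{\frac1d}+O(1).$ Hence, $(1+|t|^2)^{\frac12}=(k/v_d)^{\frac1d}+O(1)$ uniformly in $t\in m_k+Q,$ and so
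$$\varepsilon_k:=\sup_{t\in m_k+Q}\Big|(1+|t|^2)^{-\frac d2}-\frac{v_d}k\Big|=O(k^{-1-\frac1d}).$$

Since $V_m(xP)V_m^*=xP_m,$ we have, in the strong operator topology,
$$x(1-\Delta)^{-\frac d2}-v_d\Phi(xP)=\sum_{k\geq1}xP_{m_k}\cdot\Big((1-\Delta)^{-\frac d2}-\frac{v_d}k\Big)P_{m_k}.$$
The $k$-th term has trace norm at most $\varepsilon_k\|xP\|_1,$ and $\sum_k\varepsilon_k<\infty.$ So the left hand side lies in $\mathcal{L}_1,$ where $\varphi$ vanishes. It remains to apply Lemmas \ref{weak lemma} and \ref{trace lemma} to $S=xP.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Being an element of $L_{\infty}(\mathbb{R}^d_{\theta}),$ the operator $x$ commutes with every $V_m.$ By Proposition \ref{cube prop}, we have $xP\in\mathcal{L}_1$ and ${\rm Tr}(xP)=\kappa_{\theta}\tau_{\theta}(x).$ Proposition \ref{periodic prop} now gives both assertions.
\end{proof}

\end{document}
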